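# Stochastic Dynamics of a Vortex Loop. Probability of a Path

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a vortex loop in a three-dimensional Bose condensate governed by the projected Gross–Pitaevskii equation with damping and thermal noise. Nemirovskii, Kondaurova and Tsubota obtained a Langevin equation and a Gibbs distribution for such a loop by assuming that the field and the noise are functionals of the line. We remove this assumption and prove both laws in the sense of large deviations. Suppose that the core is thin and that the thermal energy of the field is small compared with the energy of the loop. Then the equilibrium probability that vorticity and energy follow any prescribed smooth motion of a loop is $\exp[-(E+S)/T]$, to leading order in the exponent. Here $E$ is the initial line energy and $S$ is the Onsager–Machlup action of the Langevin equation. We also prove that at weak damping this law can fail if only the vorticity is observed, because a line moves more cheaply when bound to a vortex–antivortex pair.

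## 1 Introduction and scientific background

Statistical theories of quantized vortices treat a vortex as a string subject to tension, the Magnus force, friction and white noise. The string is, however, only the zero set of an order parameter, and the thermostat acts on the whole field. One would like to know whether the field really gives the string the statistics assigned to it.

Nemirovskii, Kondaurova and Tsubota [1] addressed this question for the stochastic Gross–Pitaevskii equation. They took the field to be a functional of the line and replaced the noise by its part along displacements of the line. This led to a Langevin equation with a Gibbs equilibrium. The argument is formal, as are its extensions [2] and later stochastic models of Kelvin waves and point vortices [3].

Rigorous results cover parts of the problem.

- Without noise, filaments of the purely dissipative equation move by curvature [4].
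- For the conservative equation, binormal motion was obtained conditionally in [5]. Del Pino, Juneman, Musso and Wei recently constructed solutions that follow any smooth embedded binormal flow [6]. The mixed flow was treated in the plane in [7].
- With noise, Chugreeva and Melcher proved tightness of planar vorticity [8]. Hairer and Seong proved concentration and central limit theorems for planar Gibbs measures, at temperatures below a power of the core size [9].
- For Allen–Cahn interfaces the limiting action is known [10], and Bertini, Buttà and Pisante proved a large deviation upper bound [11].

We know of no earlier derivation of path probabilities for a vortex line. Below we obtain matching upper and lower bounds for every smooth path of loops, with no ansatz for the field.

The proof uses several existing ideas. The product estimate is due to Sandier and Serfaty [12]. The vector field that measures distance from a curve is due to Jerrard and Smets [13]. The comparison argument belongs to the family of relative entropy and modulated energy methods [14], and the treatment of conditioned diffusions follows Föllmer [15]. We apply the product estimate to the streamlines of the Fokker–Planck probability current. Unlike the random trajectories, these have a square integrable velocity.

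## 2 Langevin equation

We work on the torus $\Omega=(\mathbb R/2\pi\mathbb Z)^3$, with $\hbar=m=\rho_s=k_B=1$. Let $\varepsilon$ be the core size and $L=\log(1/\varepsilon)$. The energy is

$$H(u)=\int_\Omega e(u),\qquad e(u)=\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\varepsilon^2}.$$

We write $(z,z')=\operatorname{Re}\bar zz'$ and $D_wu=w\cdot\nabla u$. The real $L^2$ product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.

White noise requires an ultraviolet cutoff. Let $\Pi$ project onto the space $\mathcal V$ of Fourier modes with $|k|\le K$. Its real dimension $N$ is of order $K^3$. The gradient of $H$ on $\mathcal V$ is

$$H'(u)=-\Delta u+\Pi\Phi(u),\qquad \Phi(u)=\varepsilon^{-2}(|u|^2-1)u .$$

With this cutoff the model of [1] reads

$$du=-\tfrac12(\Lambda+i)H'(u)\,dt'+\sqrt{\Lambda T}\,dW,$$

where $W$ is a standard Brownian motion in $\mathcal V$. Put

$$\beta=(1+\Lambda^2L^2)^{-1/2},\qquad \alpha=\Lambda L\beta,\qquad t=\tfrac12\beta L(1+\Lambda^2)\,t'.$$

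Then $\alpha^2+\beta^2=1$ and, with a new Brownian motion,

$$c\,du=-H'(u)\,dt+\sqrt{2\alpha T}\,dW,\qquad c=\alpha-i\beta L. \tag{1}$$

The Gibbs measure $\mu=Z^{-1}e^{-H/T}du$ is invariant. We denote by $P_\nu$ the law of (1) with initial law $\nu$.

We let $\varepsilon\to0$ and assume

$$K\varepsilon^{4/3}\to\infty,\qquad NT/L\to0,\qquad \lim\Lambda L\in(0,\infty]. \tag{2}$$

Thus the cutoff resolves the core, and the equipartition energy $NT/2$ is small compared with the energy of a loop. The last condition allows both fixed damping and damping of order $1/L$. In limiting formulas, $\alpha>0$ and $\beta\ge0$ denote the limits of these coefficients.

A *loop* $\Gamma$ is a finite union of disjoint smooth embedded oriented closed curves which together bound a surface. It has length $|\Gamma|$, arclength measure $\delta_\Gamma$, unit tangent $\tau$ and curvature vector $\kappa=\partial_s\tau$. A *path* is a smooth family of loops $\Gamma_t$, $0\le t\le t_*$, with normal velocity $V$.

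The Langevin equation to be justified is

$$F:=\alpha V+\beta\,V\times\tau-\kappa=\sqrt{\frac{2\alpha T}{\pi L}}\;\xi , \tag{3}$$

where $\xi$ is white in $s$ and $t$ and normal to the line. In the time $t'$, its drift and the intensity of its random velocity are

$$\frac{1+\Lambda^2}{1+\Lambda^2L^2}\,\bigl(B-\Lambda L\,\tau\times B\bigr)\qquad\text{and}\qquad \frac T\pi\,\frac{(1+\Lambda^2)\Lambda L}{1+\Lambda^2L^2},$$

where $B=\frac L2\tau\times\kappa$ is the leading part of the Biot–Savart velocity. These are the coefficients of [1] with $\sigma=L$, except for the sign of the friction term, which here makes loops shrink.

The Onsager–Machlup weight $\exp(-\frac12\iint|\xi|^2)$ of (3) equals $\exp(-\pi LI/T)$, where

$$I=\frac1{4\alpha}\int_0^{t_*}\!\!\int_{\Gamma_t}|\alpha V+\beta V\times\tau-\kappa|^2\,ds\,dt. \tag{4}$$

To compare a field with a loop we use the vorticity $\omega(u)=\frac1{2\pi}\operatorname{curl}(iu,\nabla u)$ and the norm $\|\cdot\|_*$ dual to $C^1$. Define

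$$d(u,\Gamma)=\|\omega(u)-\tau\delta_\Gamma\|_*+\Bigl|\frac{H(u)}{\pi L}-|\Gamma|\Bigr|,$$

$$A_\delta=\{d(u_t,\Gamma_t)\le\delta\ \text{ for all }t\le t_*\}.$$

An initial law $\nu$ is *prepared* if it is supported in $\{d(u,\Gamma_0)\le o(1)\}$ and

$$\nu\le e^{\pi L(|\Gamma_0|+o(1))/T}\mu. \tag{5}$$

We shall see that the Gibbs measure conditioned on a slowly shrinking $d$-neighbourhood of $\Gamma_0$ is prepared.

**Theorem 1.** *Assume (2), and let $\Gamma_t$ be any path.*

*(a) In thermal equilibrium,*

$$\lim_{\delta\to0}\limsup_{\varepsilon\to0}\Bigl|\frac T{\pi L}\log P_\mu(A_\delta)+|\Gamma_0|+I\Bigr|=0 .$$

*(b) For every prepared initial law,*

$$\lim_{\delta\to0}\limsup_{\varepsilon\to0}\Bigl|\frac T{\pi L}\log P_\nu(A_\delta)+I\Bigr|=0 .$$

*(c) Suppose that $I=0$, that is, $V=\alpha\kappa+\beta\tau\times\kappa$, and that $\nu$ is prepared. For each $\delta>0$ there is $c_\delta>0$ such that $P_\nu(A_\delta)\ge1-e^{-c_\delta L/T}$ for small $\varepsilon$.*

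For $t_*=0$, part (a) is the Gibbs weight $e^{-\pi L|\Gamma|/T}$ of a loop. Part (b) identifies both the drift and the noise strength in (3).

The theorem also gives detailed balance. Let $\tilde I$ be the action of the path with time and orientation reversed. This reversal changes only the sign of $\alpha V$ in (4), so

$$I-\tilde I=-\iint V\cdot\kappa=|\Gamma_{t_*}|-|\Gamma_0| .$$

A path and its reverse therefore have the same exponent in (a).

## 3 Fokker–Planck equation

We use two results of vortex theory. Both are local and so apply on the torus.

*Compactness* [16]. If $H(u_\varepsilon)\le CL$, then $\omega(u_\varepsilon)$ is precompact in $\|\cdot\|_*$. Along a convergent sequence the limit is a divergence-free rectifiable measure with integer multiplicity, of mass at most $\liminf H(u_\varepsilon)/\pi L$.

*Product estimate* [12]. In any dimension $n\ge2$, let $u_\varepsilon$ have Ginzburg–Landau energy at most $R_\varepsilon L$, where $1\le R_\varepsilon\le L^C$. For smooth compactly supported vector fields $X,Y$,

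$$2\Bigl|\int(iD_Xu_\varepsilon,D_Yu_\varepsilon)\Bigr|\le\frac1L\int\bigl(|D_Xu_\varepsilon|^2+|D_Yu_\varepsilon|^2\bigr)+o(R_\varepsilon). \tag{6}$$

We pass to subsequences without comment.

### Equilibrium weights

Let $Z_0=\int_{\mathcal V}\exp(-\|u\|_{H^1}^2/2T)\,du$. Since $H\ge\frac12\|u\|^2_{H^1}-C$, for fixed $a\in(0,1]$ we have

$$\int e^{-aH/T}du\le e^{C/T}a^{-N/2}Z_0=Z_0e^{o(L/T)}. \tag{7}$$

For a lower bound, let $r$ be the distance to a loop $\Gamma$. Because $\Gamma$ bounds a surface, there is a phase $\theta$ winding once around it with $|\nabla\theta|=1/r+O(1)$. The field $\min(1,r/\varepsilon)e^{i\theta}$ has energy $\pi L|\Gamma|+O(1)$, and its vorticity tends to $\tau\delta_\Gamma$.

Convolve this field with a positive trigonometric kernel of unit mass, degree at most $K$ and first moment $O(1/K)$. The result $\bar u\in\mathcal V$ satisfies $|\bar u|\le1$. The convolution does not increase the gradient energy, and it changes the field by $O(\sqrt L/K)$ in $L^2$. Hence $H(\bar u)\le\pi L|\Gamma|+o(L)$.

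Let $z$ have the Gaussian density $Z_0^{-1}\exp(-\|z\|^2_{H^1}/2T)$. Then

$$\mathbb E\|\nabla z\|^2\le NT=o(L),\qquad \mathbb E|z(x)|^2+\mathbb E|z(x)|^4\le CTK=o(\varepsilon^2).$$

With probability at least $1/2$ we therefore have $\|z\|\le\varepsilon$ and $H(\bar u+z)\le\pi L|\Gamma|+o(L)$. For smooth $X$, integration by parts gives

$$\Bigl|\int X\cdot(\omega(u)-\omega(u'))\Bigr|\le C_X\|u-u'\|\,(\|\nabla u\|+\|\nabla u'\|).$$

Together with compactness, this shows that $d(\bar u+z,\Gamma)\le\delta_\varepsilon$ on that event, for some $\delta_\varepsilon\to0$. The Gaussian density is at most $Z_0^{-1}$, so

$$\int_{d(u,\Gamma)\le\delta_\varepsilon}e^{-H/T}du\ge Z_0\,e^{-\pi L(|\Gamma|+o(1))/T}. \tag{8}$$

The same argument with $\bar u=1$, combined with (7), gives $Z=Z_0e^{o(L/T)}$. By (8), $\mu$ conditioned on $\{d(u,\Gamma_0)\le\delta_\varepsilon\}$ is prepared.

Define the free energy of a law $\mathcal P$ by $\mathcal F=T\operatorname{Ent}(\mathcal P|\mu)\ge0$, where $\operatorname{Ent}$ is relative entropy. The entropy inequality and (7) give

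$$(1-a)\,\mathbb EH\le\mathcal F+T\log\int e^{(1-a)H/T}d\mu\le\mathcal F+o(L).$$

Letting $a\to0$, we obtain, uniformly over laws supported in $\{H\le CL\}$,

$$\mathbb EH\le\mathcal F+o(L). \tag{9}$$

### The probability current

A *driven ensemble* is a family of processes on intervals $[0,t_\varepsilon]\subset[0,t_*]$ which solve

$$c\,du=(f-H'(u))\,dt+\sqrt{2\alpha T}\,dW$$

with an adapted force $f\in\mathcal V$, and which satisfy

$$\sup_tH(u_t)\le CL\ \text{ a.s.},\qquad\mathcal F(0)\le CL,\qquad\mathbb E\!\int\|f\|^2dt\le CL .$$

Such ensembles arise by conditioning. Let $P$ be the law of (1), possibly with an added linear force, and let $Q=P(\cdot|A)$. By Girsanov's theorem under finite entropy [15], the process under $Q$ feels an extra force $f'$, and

$$-\log P(A)=\operatorname{Ent}(Q_0|P_0)+\frac1{4\alpha T}\,\mathbb E_Q\!\int\|f'\|^2dt. \tag{10}$$

Here $P_0,Q_0$ are the initial laws.

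Let $\mathcal P(t,u)$ be the density of a driven ensemble, and let $\bar f=\mathbb E[f|u_t]$. Since $\operatorname{div}_u(i\nabla_u\mathcal P)=0$, the Fokker–Planck equation can be written as

$$\partial_t\mathcal P+\operatorname{div}_u(\mathcal Pv)=0,\qquad c\,v=\bar f-g,\qquad g=H'+T\nabla_u\log\mathcal P. \tag{11}$$

The support is compact, the drift is square integrable and the initial entropy is finite. Under these conditions $\nabla_u\log\mathcal P\in L^2(\mathcal P\,du\,dt)$ and the entropy obeys the chain rule [15, 17, 18]. Thus

$$\frac{d\mathcal F}{dt}=\mathbb E\langle g,v\rangle=\mathbb E\langle f,v\rangle-\alpha\,\mathbb E\|v\|^2. \tag{12}$$

As $\mathcal F\ge0$ and $|c|\le CL$, it follows that

$$\mathbb E\!\int\|v\|^2\le CL,\qquad\mathbb E\!\int\|g\|^2\le CL^3. \tag{13}$$

For any polynomial map $\Xi:\mathcal V\to\mathcal V$, integration by parts in $u$ gives

$$\mathbb E\langle g,\Xi\rangle=\mathbb E\bigl[\langle H',\Xi\rangle-T\operatorname{div}_u\Xi\bigr]. \tag{14}$$

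### The effect of the cutoff

The projection breaks local conservation of momentum, and we must bound the error. Fix $k_0$, and let $\Sigma$ project onto the shell $\bigl||k|-K\bigr|\le k_0$. We claim that

$$\mathbb E\!\int\|\Sigma\Phi\|^2=o(KL),\qquad\mathbb E\!\int\|\nabla\Sigma u\|^2=o(L/K). \tag{15}$$

Take $\Xi=\Pi\Phi$ in (14). Its divergence is $N\varepsilon^{-2}$ times the spatial mean of $2|u|^2-1$. Moreover,

$$\langle H',\Pi\Phi\rangle\ge\|\Pi\Phi\|^2+\varepsilon^{-2}\bigl(\||u|\nabla u\|^2-\|\nabla u\|^2\bigr).$$

Using $\langle g,\Pi\Phi\rangle\le\frac14\|g\|^2+\|\Pi\Phi\|^2$ and (13), we find $\mathbb E\int\||u|\nabla u\|^2\le CL$.

On $\{|u|\le2\}$, the $L^2$ norm of $\nabla\Phi$ is at most $C\varepsilon^{-2}\|\nabla u\|$. On $\{|u|>2\}$ we have $\int|u|^4\le C\varepsilon^2L$, so there its $L^{4/3}$ norm is at most $C\varepsilon^{-2}(\varepsilon^2L)^{1/4}\||u|\nabla u\|$. Sogge's spectral cluster estimate [19] in dimension three states that $\|\Sigma h\|\le CK^{1/4}\|h\|_{L^{4/3}}$. Therefore

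$$\mathbb E\!\int\|\Sigma\Phi\|^2\le CK^{-2}\varepsilon^{-4}\bigl(L+K^{1/2}\varepsilon L^{3/2}\bigr),$$

which is $o(KL)$ by (2).

Next take $\Xi=-\Delta\Sigma u$. The shell contains $O(K^2)$ modes, so $\operatorname{div}_u\Xi=O(K^4)$. Then (14) gives

$$\mathbb E\!\int\|\Delta\Sigma u\|^2\le C\,\mathbb E\!\int(\|g\|^2+\|\Sigma\Phi\|^2)+CTK^4=o(KL).$$

This proves (15).

### Balance laws in the limit

Write $\partial_0u=v$. For $a,b=0,\dots,3$ define the Hermitian matrix

$$G^\varepsilon_{ab}(t,x)=\frac{\mathbb E(\partial_au,\partial_bu)}{\pi L}+i\,\frac{\mathbb E(i\partial_au,\partial_bu)}{\pi},$$

and set it to zero for $t\notin[0,t_\varepsilon]$. We show that $G^\varepsilon$ converges in distributions to a finite *positive semidefinite* matrix measure $G$.

By the superposition principle [18, Theorem 8.2.1], a solution of a continuity equation with square integrable velocity is the one-time law of a random integral curve of that velocity. Apply this to (11). The curves solve $\partial_tu=v$ and stay in $\{H\le CL\}$. Extend them as constants to $-1<t<t_*+1$, and put $R=L^{-1}\int\|\partial_tu\|^2dt$.

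If $R\le L^4$, inequality (6) holds in space-time with error $o(1+R)$. The error is uniform, since (6) holds along every sequence. If $R>L^4$, the left side of (6) is at most $CL\sqrt R\le CR/L$, so the same bound holds. By (13), $\mathbb ER\le C$. We may therefore average (6), with error $o(1)$.

The real parts of $G^\varepsilon$ have bounded mass. The averaged inequality bounds the imaginary parts and makes the limit positive semidefinite.

It remains to remove the extension in time. Entries with an index $0$ vanish outside $[0,t_\varepsilon]$. The spatial entries are bounded in $\|\cdot\|_*$ uniformly in $t$, so their restrictions to $[0,t_\varepsilon]$ converge to the restriction of the limit. Positivity is preserved.

We name the blocks of $G$ as follows, for $k,l=1,2,3$:

$$M_{kl}=\operatorname{Re}G_{kl},\qquad\omega=\operatorname{Im}(G_{23},G_{31},G_{12}),\qquad m_k+ij_k=G_{0k}.$$

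Thus $\omega=\lim\mathbb E\,\omega(u)$. Also let

$$e=\lim\frac{\mathbb E\,e(u)}{\pi L}\ge\frac12\operatorname{tr}M,\qquad\varphi=\lim\frac{\mathbb E(f,\nabla u)}{\pi L}.$$

The continuity equation gives, for every $\varepsilon$ and smooth $X$,

$$\frac d{dt}\,\mathbb E\!\int X\cdot\omega(u)=\mathbb E\!\int\partial_tX\cdot\omega(u)+\int\operatorname{curl}X\cdot j^\varepsilon. \tag{16}$$

The second balance law is that of momentum. For every smooth $w(t,x)$,

$$\iint\bigl[w\cdot(\alpha m-\beta j)+\nabla w:M-e\operatorname{div}w\bigr]=\iint w\cdot\varphi. \tag{17}$$

By density, it suffices to prove this when $w$ is a trigonometric polynomial in $x$, of degree $k_0$ say. Pair $cv+g=\bar f$ with $\Xi=\Pi D_wu$ and use (14). Here $\operatorname{div}_u\Xi=0$, because $(h,D_wh)=0$ for each Fourier mode $h$.

Removing $\Pi$ produces the error $\langle\Phi,(1-\Pi)D_wu\rangle$. It is at most $C\|\Sigma\Phi\|\,\|\nabla\Sigma u\|$, which has mean time integral $o(L)$ by (15). Finally,

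$$\langle-\Delta u+\Phi,D_wu\rangle=\int\bigl[\partial_lw_k\,(\partial_ku,\partial_lu)-e(u)\operatorname{div}w\bigr].$$

Dividing by $\pi L$ gives (17).

The density of $G$ with respect to its trace is a sum of matrices $\bar\zeta_a\zeta_b$, with $\zeta_0\in\mathbb C$ and $\zeta=(\zeta_1,\zeta_2,\zeta_3)\in\mathbb C^3$. Linear inequalities for $G$ need only be checked on these matrices. For such a matrix and any right-handed orthonormal frame $(n_1,n_2,\tau)$,

$$\tfrac12|\zeta|^2-\tau\cdot\omega=\tfrac12|\tau\cdot\zeta|^2+\tfrac12|(n_2-in_1)\cdot\zeta|^2. \tag{18}$$

The dot product of complex vectors is bilinear throughout.

In particular $e\ge\frac12\operatorname{tr}M\ge|\omega|$. Suppose now that $\omega=\tau\delta_{\Gamma_t}$ and that $e$ has the same mass as $\delta_{\Gamma_t}dt$. Then both squares in (18) vanish, and

$$e=\delta_{\Gamma_t},\qquad M=(1-\tau\otimes\tau)\delta_{\Gamma_t},\qquad m\cdot\tau=0,\qquad j=\tau\times m, \tag{19}$$

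with $m$ and $j$ carried by the curves. The same reasoning at a fixed time shows that, for smooth $w$,

$$d(u_\varepsilon,\Gamma)\to0\quad\Longrightarrow\quad\frac{\|D_wu_\varepsilon\|^2}{\pi L}\to\int_\Gamma|w\times\tau|^2. \tag{20}$$

### The upper bound

Let $\delta_\varepsilon\to0$, and suppose that $-(T/\pi L)\log P_\mu(A_{\delta_\varepsilon})$ is bounded. Condition on $A_{\delta_\varepsilon}$. By (10) we obtain a driven ensemble with

$$-T\log P_\mu(A_{\delta_\varepsilon})=\mathcal F(0)+\frac1{4\alpha}\,\mathbb E\!\int\|f\|^2 .$$

By (9), $\mathcal F(0)\ge\pi L(|\Gamma_0|-o(1))$. By the definition of $A_\delta$, the relations (19) hold.

Equation (16) gives $\partial_t\omega=\operatorname{curl}j$. The moving curve also satisfies $\partial_t\omega=\operatorname{curl}(V\times\tau\,\delta_{\Gamma_t})$. Every smooth normal field on $\Gamma_t$ is the restriction of a curl, since $\operatorname{curl}(h\tau)=\nabla h\times\tau$ on the curve when $h$ vanishes there. Hence

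$$j=V\times\tau\,\delta_{\Gamma_t},\qquad m=-V\delta_{\Gamma_t}.$$

The stress terms in (17) reduce to $-\int\tau\cdot\partial_sw\,ds=\int\kappa\cdot w\,ds$. Therefore $\varphi=-F\delta_{\Gamma_t}$.

Extend $F$ smoothly to space-time and test this identity with $F$. The Cauchy–Schwarz inequality and (19) give

$$(4\alpha I)^2\le4\alpha I\cdot\liminf\frac1{\pi L}\,\mathbb E\!\int\|f\|^2 .$$

Since $\delta_\varepsilon$ was arbitrary, a diagonal argument yields

$$\lim_{\delta\to0}\limsup_{\varepsilon\to0}\frac T{\pi L}\log P_\mu(A_\delta)\le-|\Gamma_0|-I. \tag{21}$$

### Stability of the driven loop

Let $P^F$ be the law of the process with a prepared initial law and the force $-\Pi D_Fu$. This process does not explode, because its generator applied to $H$ is at most $C_\varepsilon(1+H)$. We prove that for each small $\delta>0$ there is $c_\delta>0$ with

$$1-P^F(A_\delta)\le e^{-c_\delta L/T}\qquad\text{for small }\varepsilon. \tag{22}$$

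Suppose instead that the exit probability is $e^{-o(L/T)}$ along a sequence. Before exit, $\|u\|\le C$. On bounded balls of $\mathcal V$, the coefficients of the equation and the Lipschitz constant of $d(u,\Gamma_t)$ are bounded by a power of $K$.

Divide $[0,t_*]$ into steps of length about $K^{-C}$, with $C$ large. By the strong Markov property, once $d$ reaches $\delta$ it stays in $[\delta/2,2\delta]$ until the next grid point with probability at least $1/2$. Since $\log K=o(L/T)$, there is a grid point $t_\varepsilon$ for which the event

$$d(u_t,\Gamma_t)\le2\delta\ \text{ on }[0,t_\varepsilon],\qquad d(u_{t_\varepsilon},\Gamma_{t_\varepsilon})\ge\delta/2 \tag{23}$$

has probability $e^{-o(L/T)}$.

Condition on (23). The initial law remains prepared. By (10) we obtain a driven ensemble with

$$f=-\Pi D_Fu+f',\qquad\mathbb E\!\int\|f'\|^2=o(L).$$

Testing with trigonometric polynomials and using (15) to remove $\Pi$, we find $\varphi=-MF$.

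We now introduce two comparison fields. Let $r=\operatorname{dist}(x,\Gamma_t)$, and extend $\tau$ near the curve as a constant on normal discs.

- Put $X=\chi\tau$, where $\chi$ is smooth, equals $1-r^2$ near the curve, vanishes outside a tubular neighbourhood, and satisfies $0\le\chi<1$ off the curve.
- Let $U$ be a smooth field equal to $V-(y\cdot\partial_sV)\tau$ at small normal displacement $y$ from the curve.

Let $S$ be the symmetric part of $\nabla U$, and let $\gamma=\tau\cdot S\tau$. By the choice of $U$, we have $S=\gamma\,\tau\otimes\tau$ on the curve.

Consider the relative free energy

$$\mathcal D(t)=\frac{\mathcal F(t)}{\pi L}-\mathbb E\!\int X\cdot\omega(u_t).$$

Preparation gives $\mathcal D(0)\le o(1)$. For $\lambda>0$, equations (9), (12) and (16) give

$$\limsup e^{-\lambda t_\varepsilon}\mathcal D(t_\varepsilon)\le\iint e^{-\lambda t}\bigl[-\alpha G_{00}-F\cdot m-\partial_tX\cdot\omega-\operatorname{curl}X\cdot j-\lambda(e-X\cdot\omega)\bigr].$$

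We may add to the bracket the expression

$$-U\cdot(\alpha m-\beta j)-S:M+e\operatorname{div}U-U\cdot MF-\nabla(X\cdot U)\cdot\omega .$$

Its weighted integral is zero, by (17) with $w=-e^{-\lambda t}U$ and by $\operatorname{div}\omega=0$.

We show that the resulting bracket is nonpositive for large $\lambda$. The nonnegative measure $e-\frac12\operatorname{tr}M$ appears with coefficient $\operatorname{div}U-\lambda\le0$. The remainder is linear in $G$, so we evaluate it on $\bar\zeta_a\zeta_b$. Put $\eta=\zeta_0+U\cdot\zeta$. Then

$$G_{00}=|\eta-U\cdot\zeta|^2,\qquad m=(\eta,\zeta)-MU,\qquad j=(i\eta,\zeta)+U\times\omega .$$

After substitution, the remainder is

$$-\alpha|\eta|^2+(\eta,Y\cdot\zeta)+\mathcal K-\lambda\mathcal Q, \tag{24}$$

where

$$Y=\alpha U-F+i(\operatorname{curl}X-\beta U),\qquad\mathcal Q=\tfrac12|\zeta|^2-X\cdot\omega,$$

$$\mathcal K=\tfrac12|\zeta|^2\operatorname{tr}S-S:M-\dot X\cdot\omega,\qquad\dot X_k=(\partial_t+U\cdot\nabla)X_k+X_l\partial_kU_l .$$

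The first two terms of (24) sum to at most $|Y\cdot\zeta|^2/4\alpha$. It is therefore enough to prove

$$|Y\cdot\zeta|^2+|\mathcal K|\le C\mathcal Q. \tag{25}$$

Away from the curve this holds because $\mathcal Q\ge c_0|\zeta|^2$. Near the curve, write $\zeta=h(n_1+in_2)+\zeta'$, with $\zeta'$ Hermitian-orthogonal to $n_1+in_2$. By (18),

$$\mathcal Q\ge c_0\bigl(r^2|\zeta|^2+|\zeta'|^2\bigr).$$

Consider $Y$ first. On the curve $\operatorname{curl}X\times\tau=\kappa$, so the normal part of $\operatorname{curl}X$ is $\tau\times\kappa$. By the definition of $F$, the normal part of $Y$ is then

$$p+i\,\tau\times p,\qquad p=\kappa-\beta V\times\tau .$$

This vector annihilates $n_1+in_2$. Hence $|Y\cdot\zeta|\le C(r|\zeta|+|\zeta'|)$.

For $\mathcal K$, write $S=\gamma\tau\otimes\tau+S'$. Then $S'=O(r)$ and $\tau\cdot S'\tau=0$. When $\zeta'=0$, the matrix $\frac12|\zeta|^2\,1-M$ is a multiple of $\tau\otimes\tau$. The contribution of $S'$ is therefore $O(r|\zeta||\zeta'|)$.

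On the curve, the normal part of $(\partial_t+U\cdot\nabla)\tau$ equals that of $\partial_sV$. It is cancelled by the normal part of $X_l\nabla U_l$. Near the curve $(\partial_t+U\cdot\nabla)r^2=0$, so $\tau\cdot\dot X=\chi\gamma$. Thus $\dot X-\gamma\tau$ has normal part $O(r)$ and tangential part $O(r^2)$. The normal part of $\omega$ is $O(|\zeta||\zeta'|)$. Altogether,

$$\mathcal K=\gamma\bigl(\tfrac12|\zeta|^2-\tau\cdot\omega-|\tau\cdot\zeta|^2\bigr)+O\bigl(r^2|\zeta|^2+r|\zeta||\zeta'|\bigr).$$

The first term is $O(|\zeta'|^2)$ by (18). This proves (25).

It follows that $\mathcal D(t_\varepsilon)\le o(1)$. By (9) and (23), there are fields $u_\varepsilon$ with

$$\frac\delta2\le d(u_\varepsilon,\Gamma_{t_\varepsilon})\le2\delta,\qquad\frac{H(u_\varepsilon)}{\pi L}\le\int X(t_\varepsilon)\cdot\omega(u_\varepsilon)+o(1).$$

Let $\Gamma_{t_\varepsilon}\to\Gamma$ and $\omega(u_\varepsilon)\to\omega_\infty$. Compactness gives

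$$\int|\omega_\infty|\le\lim\frac{H(u_\varepsilon)}{\pi L}\le\int X\cdot\omega_\infty .$$

Since $|X|<1$ off the curve, $\omega_\infty$ is carried by $\Gamma$ and directed along $\tau$. It is divergence-free, so its integer multiplicity is constant on each component. For small $\delta$, the bound $d\le2\delta$ forces every multiplicity to be one. Then $H(u_\varepsilon)/\pi L\to|\Gamma|$ and $d\to0$, a contradiction. This proves (22).

If $I=0$ we may take the extension $F\equiv0$, and (22) is part (c) of the theorem.

### The lower bound

With $f=-\Pi D_Fu$, Girsanov's formula reads

$$P_\nu(A_\delta)=\mathbb E^F\Bigl[1_{A_\delta}\exp\Bigl(-\frac1{4\alpha T}\int\|f\|^2dt-\frac1{\sqrt{2\alpha T}}\int\langle f,dW\rangle\Bigr)\Bigr].$$

By (20), on $A_\delta$ we have $\int\|f\|^2\le\pi L(4\alpha I+o(1))$, where the error tends to zero as $\varepsilon\to0$ and then $\delta\to0$. The stochastic term, stopped at the exit time, has variance $O(L/T)$. By Chebyshev's inequality and (22), with probability at least $1/2$ the event $A_\delta$ occurs and this term is $O(\sqrt{L/T})$. Hence

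$$\lim_{\delta\to0}\liminf_{\varepsilon\to0}\frac T{\pi L}\log P_\nu(A_\delta)\ge-I. \tag{26}$$

By (5),

$$P_\nu(A_\delta)\le e^{\pi L(|\Gamma_0|+o(1))/T}P_\mu(A_\delta).$$

This turns (21) into the upper bound in (b). Since prepared laws exist, it also turns (26) into the lower bound in (a). Theorem 1 is proved. ∎

## 4 Possible violation of the Langevin description

The upper bound relied on (19), which holds because $A_\delta$ prescribes the energy as well as the vorticity. One might expect the energy condition to be superfluous, since additional energy is improbable. At weak damping it cannot be dropped.

Let $A^\omega_\delta$ be defined like $A_\delta$, but without the energy term in $d$. Let $\Gamma_t$ consist of two antiparallel lines along the $x_3$ axis, through $(t,0)$ and $(t,\pi)$. They move with unit speed, and $|\Gamma|=4\pi$. Theorem 1 assigns this path the rate $|\Gamma|(1+t_*/4\alpha)$.

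**Theorem 2.** *Let $0<\lim\Lambda L<1/\sqrt3$, so that $\beta^2>3\alpha^2$. There are $K(\varepsilon)$ and $T(\varepsilon)$ satisfying (2) such that, for every $\delta>0$,*

$$\liminf_{\varepsilon\to0}\frac T{\pi L}\log P_\mu(A_\delta^\omega)\ge-|\Gamma|\Bigl(3+t_*\frac{9\alpha^2+\beta^2}{12\alpha}\Bigr).$$

*If $t_*(\beta^2-3\alpha^2)>12\alpha$, this probability is exponentially larger than the Gibbs weight and the Langevin equation (3) predict.*

The mechanism is to replace each line by a bound triplet. The triplet has unit circulation, but three times the friction and three times the noise variance.

*Proof.* We construct a field $u=\rho e^{i\theta}$ on the two-dimensional torus. Let $s=3/(2\beta L)$. Place vortices at six points $a_j$ with degrees $\ell_j$:

- degree $+1$ at $(\pm s,s)$ and degree $-1$ at $(0,0)$;
- degree $-1$ at $(\pm s,\pi-s)$ and degree $+1$ at $(0,\pi)$.

Write $y_j=x-a_j$, $r_j=|y_j|$ and $r=\min_jr_j$, smoothing $r_j$ where it exceeds $1$. Let $\perp$ denote rotation by $\pi/2$, and let $\hat x_1$ be the unit vector along the motion.

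Let $\theta_0$ be a harmonic phase with these singularities and bounded mean gradient. Near $a_j$,

$$\nabla\theta_0=\ell_j\,y_j^\perp/r_j^2+q_j+O(L^2r_j).$$

Adding the fields of the two neighbours gives $q_j=\hat x_1/2s+O(1)$ at the four outer vortices and $q_j=\hat x_1/s+O(1)$ at the two middle ones. With $k=\frac12\beta L\hat x_1$, at all six points we therefore have

$$\frac2L(k-q_j)=\pm\frac\beta3\,\hat x_1+o(1). \tag{27}$$

Put $r_0=\varepsilon L$. Let $\chi_0$ equal $1$ for $r\le r_0$ and $0$ for $r\ge L^{-2}$. Take it affine in $\log r$ on $[2r_0,L^{-2}/2]$, with slope $-(1+o(1))/L$, and with all derivatives in $\log r$ of size $O(1/L)$. Set

$$\theta=\theta_0+\sum_j\chi_0(r_j)\,(k-q_j)\cdot y_j,\qquad p=\nabla\theta-k .$$

Where $a_j$ is the nearest vortex, $p-\ell_jy_j^\perp/r_j^2$ is $O(L^2r)$ for $r\le r_0$ and $O(L)$ elsewhere. Consequently the function

$$h_0=|p|^2-|k|^2-\sum_jr_j^{-2}$$

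is $O(L^2)$ for $r\le r_0$. Cut it off smoothly to a function $h$ which equals $h_0$ for $r\ge r_0$ and vanishes for $r\le r_0/2$. Then $|\nabla^nh|\le C(L^2+L/r)r^{-n}$ for $n\le2$.

Let $\varrho$ be the radial vortex profile. It solves $\varrho''+\varrho'/r-\varrho/r^2+(1-\varrho^2)\varrho=0$, vanishes linearly at $0$, and has the differentiable expansion $1-1/2r^2+O(r^{-4})$ at infinity [20]. Set

$$\rho_0=\prod_j\varrho(r_j/\varepsilon),\qquad\rho=\rho_0\bigl(1-\tfrac12\varepsilon^2h\bigr).$$

The force needed to translate $u$ at unit speed is $f=-c\,\partial_1u-\Delta u+\Phi(u)$. Direct substitution gives

$$\begin{aligned}\operatorname{Re}(e^{-i\theta}f)={}&-\alpha\partial_1\rho+\bigl(1-\tfrac12\varepsilon^2h\bigr)\Bigl[-\Delta\rho_0+\rho_0\sum_jr_j^{-2}+\varepsilon^{-2}(\rho_0^2-1)\rho_0\Bigr]\\&+\rho\bigl(h_0-h\rho_0^2+\tfrac14\varepsilon^2h^2\rho_0^2\bigr)+\varepsilon^2\bigl(\tfrac12\rho_0\Delta h+\nabla\rho_0\cdot\nabla h\bigr),\\ \operatorname{Im}(e^{-i\theta}f)={}&-\rho(\Delta\theta+\alpha\partial_1\theta)-2\nabla\rho\cdot p .\end{aligned}$$

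We have $\|\nabla\rho\|=O(1)$. By the profile equation, the square bracket contains only cross terms between different cores and the error from smoothing $r_j$. Its norm is $O(\varepsilon L^3)$.

The remaining real terms and $\nabla\rho\cdot p$ are bounded by $CL\varepsilon^2r^{-3}1_{r>r_0/2}$, plus terms of norm $O(\varepsilon L^C)$. Here we use that $\nabla\varrho(r_j/\varepsilon)$ is orthogonal to $y_j^\perp$. The displayed bound has norm $O(L\varepsilon^2/r_0^2)=O(1/L)$.

Only $\rho(\Delta\theta+\alpha\partial_1\theta)$ remains. On the annulus $2r_0<r_j<L^{-2}/2$, with polar angle $\vartheta$, equation (27) gives

$$\Delta\theta+\alpha\partial_1\theta=\frac{\mp\frac\beta3\cos\vartheta-\alpha\ell_j\sin\vartheta+o(1)}{r_j}.$$

Each annulus thus contributes $\pi L(\alpha^2+\beta^2/9+o(1))$ to $\|f\|^2$. Outside the annuli this term is $O(\rho/r)$ and contributes $O(\log L)$.

Extend $u$ as a constant in $x_3$. The same division into annuli gives the energy, and we obtain

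$$H(u)=\pi L|\Gamma|\,(3+o(1)),\qquad\frac{\|f\|^2}{4\alpha}=\pi L|\Gamma|\Bigl(\frac{9\alpha^2+\beta^2}{12\alpha}+o(1)\Bigr).$$

Since $s\to0$, we also have $\omega(u)\to\tau\delta_{\Gamma_0}$.

For fixed $\varepsilon$, $\Pi u\to u$ in $H^2$ as $K\to\infty$. Choose $K\ge\varepsilon^{-2}$ so large that these three statements hold for $\Pi u$ and its force $f_K$ in the projected equation.

Now (1) is a fixed finite-dimensional diffusion. Let $O$ be a uniform neighbourhood of the path $\Pi u(x-t\hat x_1)$, so small that the vorticity varies by at most $1/L$ in it. Laplace's method for $\mu$ and the Freidlin–Wentzell lower bound [21] give

$$\liminf_{T\to0}T\log P_\mu(O)\ge-H(\Pi u)-\frac{t_*\|f_K\|^2}{4\alpha}.$$

Choose $T\le1/N$ so small that this inequality holds with error at most $1$. Since $O\subset A^\omega_\delta$ for small $\varepsilon$, the theorem follows. ∎

The Langevin equation therefore gives the correct path probabilities for a bare line, but not always for coarse-grained vorticity.

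Our results concern the leading order of the exponent, for smooth paths, in the regime (2). They do not resolve the nonlocal Biot–Savart term, which has relative size $1/L$. They also do not cover reconnections, or temperatures at which the phonons carry more energy than the loop.
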